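\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\D}{\mathsf{D}}
\DeclareMathOperator{\Hilb}{\mathsf{Hilb}}

\begin{document}
\title{The Yau-Zaslow formula in higher dimensions\\ is enumerative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oberdieck evaluated the genus $0$ Gromov-Witten invariants of the Hilbert scheme of $d$ points of a K3 surface with incidence to two Lagrangian fibers, and with incidence to $2d-2$ points of the surface. We prove that both formulas are enumerative for all $d$. After an explicit change of variables, their coefficients are the cardinalities of sets of curves on a K3 surface, each counted once.

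In particular, on a general K3 surface we determine the number of curves in the primitive class, of any given geometric genus, which pass through $2d-2$ general points and are equipped with a pencil of degree $d$. For $d=2$ this confirms the predicted count of hyperelliptic curves.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}
\subsection{The Yau-Zaslow formula}
Let $(S,H)$ be a general primitively polarized complex K3 surface with $H^2=2h-2$. The number of rational curves in $|H|$ is the coefficient of $q^{h-1}$ in $1/\Delta(q)$, where
\[ \Delta(q)=q\prod_{m\ge1}(1-q^m)^{24}. \]
This prediction of Yau and Zaslow \cite{YZ} was established in two steps. Beauville \cite{Bea} and Bryan and Leung \cite{BL} proved it for a count with multiplicities. Chen \cite{Chen} then showed that all multiplicities are $1$.

Oberdieck \cite{O} extended the first step to the Hilbert schemes of points $\Hilb^d(S)$. The purpose of this paper is to carry out the second.

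\subsection{Gromov-Witten invariants}
Curve classes on $\Hilb^d(S)$ have the form $\beta+kA$, where $\beta\in H_2(S,\BZ)$ and $A$ is the class of an exceptional curve of the Hilbert-Chow morphism. We write $\langle\ldots\rangle_{\beta+kA}$ for the reduced genus $0$ Gromov-Witten invariants \cite{MP}. Set
\[ \Phi(x,q)=\prod_{m\ge1}\Big(1+\frac{x\,q^m}{(1-q^m)^2}\Big),\qquad x=y+2+y^{-1}. \]
The Jacobi theta function denoted $F$ in \cite{O} is $x^{1/2}\Phi$.

Let $\beta_h$ be a primitive curve class of square $2h-2$. Suppose first that $S$ is elliptic and that $\beta_h$ has degree $1$ over the base. For two fibers $L_1,L_2$ of the Lagrangian fibration $\Hilb^d(S)\to\p^d$, Theorem~1 of \cite{O} states
\begin{equation}\label{virt1}
\sum_{h,k}\langle L_1,L_2\rangle_{\beta_h+kA}\,y^kq^{h-1}=x^{d-1}\,\frac{\Phi^{2d-2}}{\Delta}.
\end{equation}
For any K3 surface and $P\in S$, let $I(P)$ be the locus of subschemes containing $P$. The last formula of \cite[Theorem 2]{O} states
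\begin{equation}\label{virt2}
\sum_{h,k}\langle I(P_1),\dots,I(P_{2d-2})\rangle_{\beta_h+kA}\,y^kq^{h-1}
=\frac{x^{d-1}}{d}\binom{2d-2}{d-1}\frac{(q\frac{d}{dq}\Phi)^{2d-2}}{\Delta}.
\end{equation}
These are virtual counts. The moduli spaces behind them have excess dimension, even if $S$ is general.

\subsection{The Yau-Zaslow formula in higher dimensions}\label{sec:tori}
Fix $d,h\ge2$. Let $\pi:S_0\to\p^1$ be an elliptic K3 surface with a unique section $B$, fiber class $F$, and $24$ nodal fibers. Let
\[ \CS\to\BD \]
be a deformation of $S_0$ over a disc with coordinate $t$, along which $H=B+hF$ stays algebraic. We assume that $F$ does not stay algebraic to first order, and that some fiber has Picard group $\BZ H$. A very general deformation of $(S_0,H)$ has both properties. After shrinking $\BD$, all curves in $|H|$ on the fibers $S_t$ with $t\ne0$ are integral.

Choose $2d$ very general fibers of $\pi$. A $C^\infty$ trivialization of $\CS\to\BD$ carries them to disjoint tori
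\[ T_1,\dots,T_{2d}\subset S_t . \]
We take the trivialization to be holomorphic near the points where the chosen fibers meet $B$, so that the tori are complex curves there. We put the tori in \emph{general position} by a small general translation of these complex parts. The cycles $T_1+\dots+T_d$ and $T_{d+1}+\dots+T_{2d}$ in $\Hilb^d(S_t)$ represent the classes of $L_1$ and $L_2$.

\begin{thm}\label{thm1}
Let $t\neq0$ be small and let the tori be in general position. For every $g\ge0$ there are finitely many curves $C\in|H|$ on $S_t$ of geometric genus $g$ whose normalization carries a linear equivalence
\[ p_1+\dots+p_d\sim p_{d+1}+\dots+p_{2d} \]
with $p_i$ mapping to $T_i$. Their number is the coefficient of $x^gq^{h-1}$ in
\[ \frac{\Phi(x,q)^{2d-2}}{\Delta(q)}. \]
\end{thm}

For $g=0$ this is the Yau-Zaslow formula without multiplicities.

\subsection{Curves through general points}
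The enumerative form of \eqref{virt2} is purely algebraic.

\begin{thm}\label{thm2}
Let $d,h\ge2$. Let $(S,H)$ be a general primitively polarized K3 surface with $H^2=2h-2$, and let $P_1,\dots,P_{2d-2}\in S$ be general points. Consider the pairs $(C,\mathfrak g)$, where $C\in|H|$ is a curve of geometric genus $g$ through all $P_i$, and $\mathfrak g$ is a $g^1_d$ on its normalization. There are finitely many such pairs, and their number is the coefficient of $x^gq^{h-1}$ in
\[ \frac1d\binom{2d-2}{d-1}\Big(q\frac{d}{dq}\Phi(x,q)\Big)^{2d-2}\frac1{\Delta(q)}. \]
For each pair, the normalization map is an immersion. The pencil is base point free and simply ramified, and it separates the branches at every singular point of $C$.
\end{thm}

For $g=h=2d-2$ we obtain Castelnuovo's number of pencils of degree $d$ on a general curve of genus $2d-2$. The first trigonal counts are listed in Table~\ref{tab}.

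\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $h=4$ & $h=5$ & $h=6$ & $h=7$ & $h=8$\\ \hline
$g=4$ & $2$ & $96$ & $2328$ & $38304$ & $483252$\\
$g=5$ & $0$ & $0$ & $24$ & $1104$ & $25992$\\
$g=6$ & $0$ & $0$ & $0$ & $0$ & $108$\\ \hline
\end{tabular}
\caption{The number of pairs $(C,g^1_3)$ through $4$ general points.}\label{tab}
\end{table}

\subsection{Application: Hyperelliptic curves}
A curve of genus $g\ge2$ has at most one $g^1_2$. Hence for $d=2$ we obtain the following.

\begin{cor}\label{corhyp}
Let $g,h\ge 2$. On a general K3 surface $(S,H)$ with $H^2=2h-2$, the number of curves in $|H|$ through $2$ general points whose normalization is hyperelliptic of genus $g$ is the coefficient of $x^gq^{h-1}$ in $(q\frac{d}{dq}\Phi)^2/\Delta$.
\end{cor}

These are the numbers $\mathsf h_{g,h}$ tabulated in the introduction of \cite{O}, where their enumerative meaning was predicted.

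\subsection{Earlier work}
The virtual theory has grown considerably since \cite{O}. It has been related to sheaf counting \cite{Nes}, extended to imprimitive classes \cite{OQuot}, and shown to be governed by quasi-Jacobi forms \cite{OHAE}. Virtual counts of hyperelliptic curves appear in \cite{OP1}. These results do not determine actual numbers of curves. On abelian surfaces, the analogue of Corollary~\ref{corhyp} was obtained in \cite{BOPY} under a transversality hypothesis.

Ciliberto and Knutsen \cite{CK} determined when $|H|$ contains nodal curves whose normalization has a $g^1_d$. They also constructed \emph{one} well-behaved component of the locus of such curves. An enumeration requires control of every component which meets the incidence conditions, and this is what we provide. The count in Theorem~\ref{thm2} is non-zero exactly if
\[ g\ge2d-2\quad\text{and}\quad h\ge g+\alpha\big(g-(d-1)(\alpha+1)\big),\qquad \alpha=\Big\lfloor\frac{g}{2d-2}\Big\rfloor, \]
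in agreement with their bound.

The formulas \eqref{virt1} and \eqref{virt2} are inputs to our proof. The treatment of exceptional components follows Graber \cite{Gra}. Blowing up an elliptic fiber in the total space $\CS$ is an idea of Chen \cite{Chen}, and unwinding a nodal fiber into an infinite chain goes back to \cite{BL}. The curves which appear in the blowup are the hyperelliptic tangential covers of Treibich and Verdier \cite{TV}. We control them by a non-vanishing $2$-form, a device from the theory of Whitham and isoperiodic deformations \cite{Kri,GS}.

We do not prove that the curves we count are nodal. We also do not treat imprimitive classes, or the first two formulas of \cite[Theorem 2]{O}.

\subsection{Plan of the paper}
In Section~\ref{sec:prelim} we define regular rational curves in $\Hilb^d(S)$ and compute their contribution to the Gromov-Witten invariants. Section~\ref{sec:local} contains a transversality result for a local model. In Section~\ref{sec:deg} we deduce by degeneration that all relevant curves are regular. The theorems are proven in Section~\ref{sec:proofs}.

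\section{Preliminaries}\label{sec:prelim}
\subsection{Regular curves}
Let $S$ be a K3 surface and $X=\Hilb^d(S)$. Let $\D\subset X$ be the divisor of non-reduced subschemes; it has degree $-2$ on $A$.

A morphism $R:\p^1\to X$ is the same as a curve $\widetilde C\subset S\times\p^1$ which is flat of degree $d$ over $\p^1$. We denote its projections by
\[ f:\widetilde C\to S,\qquad \phi:\widetilde C\to\p^1 . \]
If $R$ has class $\beta+kA$, then by \cite[Lemmas 1 and 2]{O}
\begin{equation}\label{class}
f_*[\widetilde C]=\beta,\qquad k=\chi(\CO_{\widetilde C})-d .
\end{equation}
An integral curve $C\subset S$ together with a base point free $g^1_d$ on its normalization defines such a morphism: take for $\widetilde C$ the image of the normalization. In this case $k\le1-d$.

\begin{defn}
The curve $R$ is \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] $\widetilde C$ is smooth and connected, and $f$ is an immersion, birational onto its image.
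\item[(R2)] $R$ meets $\D$ transversely, and only in subschemes of type $(2,1^{d-2})$.
\item[(R3)] $h^1(R^*T_X)=1$.
\end{enumerate}
\end{defn}

Let $R$ be regular and let $g$ be the genus of $\widetilde C$. Then $k=1-g-d$, and $R$ meets $\D$ at the $2g+2d-2$ branch points of $\phi$. By (R3) the reduced obstruction space vanishes. Hence the moduli space of unmarked stable maps is smooth of dimension $2d-2$ at $R$.

To verify (R3) we use two observations. First, Serre duality and the symplectic form give
\begin{equation}\label{serre}
H^1(R^*T_X)\cong H^0(R^*T_X(-2))^\vee .
\end{equation}
This space is non-zero, since $dR\ne0$. Second, assume (R1) and (R2). Then $R^*T_X$ is the pushforward by $\phi$ of the normal bundle $(f^*T_S\oplus\phi^*T_{\p^1})/T_{\widetilde C}$. Its sections are therefore the meromorphic sections of $f^*T_S$ with the following property:
\begin{itemize}
\item[$(\ast)$] all poles are simple, lie at ramification points of $\phi$, and have polar part tangent to $f$.
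\end{itemize}

\subsection{Exceptional tails}
Suppose all curves in $|H|$ are integral. By \eqref{class}, a genus $0$ stable map in class $H+kA$ has exactly one component which is not contracted by the Hilbert-Chow morphism. We call it the \emph{main component}.

\begin{lemma}\label{tails}
Let $R$ be a regular curve with $\widetilde C$ of genus $g$, marked at distinct points which do not map to $\D$. Impose incidence conditions at the markings which are locally complex submanifolds of $X$, and which cut out the marked curve $R$ transversely as an isolated point. Then the stable maps obtained by attaching trees of exceptional curves to $R$ contribute
\[ y^{1-g-d}(1+y)^{2g+2d-2}=x^{g+d-1} \]
to the series of Gromov-Witten invariants.
\end{lemma}

\begin{proof}
The argument is that of \cite{Gra}. A tree $\Gamma$ is attached at one of the $2g+2d-2$ points $r\in R^{-1}(\D)$. It maps with some degree $k_r\geq 1$ to the exceptional curve through $R(r)$.

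Consider a first order deformation of the stable map, with parameter $\epsilon$. Along $\Gamma\setminus r$, the equation of $\D$ pulls back to $\epsilon$ times a section of $\CO(\D)|_\Gamma\otimes\CO(r)$. By (R2), this section has a pole at $r$ exactly if the node is smoothed.

We claim that this line bundle has no sections. Let $\Gamma_1$ be the component containing $r$. A section vanishes on each subtree hanging from $\Gamma_1$, because $\D$ has degree $\le0$ on all its components and negative degree on at least one. If $\Gamma_1$ is not contracted, the bundle has negative degree on it. If $\Gamma_1$ is contracted, the degree is $1$ and by stability there are at least two subtrees. This proves the claim.

Hence the node is not smoothed, and $\Gamma$ stays inside $\D$. The moduli space is therefore smooth near the maps under consideration, and the incidence conditions cut out the products
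\[ \prod_r M(k_r). \]
Here $M(k)$ is the space of $1$-pointed genus $0$ stable maps to $\p^1$ of degree $k$ which send the marking to a fixed point, and $M(0)$ is a point.

In $K$-theory, $T_X$ restricts to $\CO(2)+\CO^{2d-2}+\CO(-2)$ on an exceptional curve. By the normalization sequence, the reduced obstruction bundle is, up to trivial summands, the sum over all trees of the classes
\[ H^1\big(\Gamma,\CO_{\p^1}(-2)|_\Gamma\big)-T_r\Gamma . \]
Each of these is pulled back from the factor $M(k_r)$ and depends only on $k_r$. So the contribution is $y^{1-g-d}\,c(y)^{2g+2d-2}$ for a universal series $c(y)$ with $c(0)=1$.

To find $c$, take the coefficient of $q^{-1}$ in \eqref{virt1} for $d=2$. The only main component is a general line in $\Hilb^2(B)=\p^2$, which is regular. We obtain $y^{-1}c(y)^2=x$, hence $c(y)=1+y$.
\end{proof}

\subsection{The elliptic K3 surface}\label{sec:BL}
Identify $B\subset S_0$ with the base of $\pi$, and let $o_1,\dots,o_{24}\in B$ be the points lying on nodal fibers. A general line $L\subset\Hilb^d(B)=\p^d$ defines a cover $B\to L$ of degree $d$, with simple ramification points $r_1,\dots,r_{2d-2}\in B$. We use the following facts from \cite[Sections 2.3.2 and 3.5]{O} about genus $0$ stable maps to $\Hilb^d(S_0)$ in class $B+hF+kA$.

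\begin{enumerate}
\item[(a)] Suppose the map projects onto a general line $L\subset\p^d$. Then it consists of $L\subset\Hilb^d(B)$ and of (possibly empty) trees attached at the images of the $o_i$ and the $r_j$. Along the tree at $o_i$, one point moves in the nodal fiber. Along the tree at $r_j$, a subscheme of length $2$ moves with support in the fiber over $r_j$. In both cases the remaining points are constant and lie in distinct other fibers.
\item[(b)] Suppose the map meets $I(P_1),\dots,I(P_{2d-2})$ for general points $P_i$. Then it projects onto one of the finitely many lines with ramification points $\pi(P_i)$. These lines are general, because the map sending a line to its ramification divisor is dominant and generically finite.
\end{enumerate}

\section{The local model}\label{sec:local}
\subsection{Symmetric curves}
Let $E=\BC/(\BZ+\BZ\tau)$ be an elliptic curve. Its universal vector extension is the group
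\[ E^\dagger=\BC^2\big/\big(\BZ(1,0)+\BZ(\tau,1)\big), \]
with coordinates $(z,w)$. The functions
\[ a=z-\tau w,\qquad b=w \]
identify $E^\dagger$ with $(\BC/\BZ)^2$ as a complex Lie group. In particular, $E^\dagger$ contains no compact curve. The projection to $z$ makes $E^\dagger$ a non-trivial $\CO_E$-torsor. Since $h^1(\CO_E)=1$, it is the only one up to scaling $w$.

Adding the section $w=\infty$ gives a ruled surface
\[ Q=E^\dagger\sqcup E_\infty,\qquad E_\infty^2=0. \]

\begin{defn}
A \emph{symmetric curve} consists of a smooth connected projective curve $\Gamma$, a non-trivial involution $\iota$ with $\Gamma/\iota\cong\p^1$, a fixed point $\infty\in\Gamma$, and a map $\nu:\Gamma\to Q$ such that
\[ \nu^*E_\infty=\infty,\qquad \nu\circ\iota=-\nu . \]
\end{defn}

Thus $dz$ and $dw$ pull back to odd differentials on $\Gamma$. The first is holomorphic, and the second has a double pole at $\infty$ and no other poles.

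\subsection{Transversality}
\begin{prop}\label{local}
For all $\tau$ outside a countable set, every symmetric curve satisfies the following.
\begin{enumerate}
\item[(i)] The map $\nu$ is an immersion.
\item[(ii)] If $\nu(p)=\nu(\iota p)$, then $p=\iota p$.
\end{enumerate}
\end{prop}

\begin{proof}
The symmetric curves with a point violating (i) or (ii) are parametrized by countably many analytic spaces over the upper half plane. Suppose they exist for uncountably many $\tau$. Then over some open disc $U$ of values of $\tau$ there is a holomorphic family of symmetric curves, with a section $p(\tau)$ of such points. Note that $p(\tau)\neq\infty$, since $\nu$ is transverse to $E_\infty$.

Since the group $(\BC/\BZ)^2$ does not depend on $\tau$, the form
\[ \Omega=da\wedge db=dz\wedge dw+w\,dw\wedge d\tau \]
pulls back to the total space of the family. It is $\iota$-invariant, and holomorphic away from the section $\infty$. In a local coordinate $\xi$ along this section, $z$ is holomorphic and $w=c(\tau)\xi^{-1}+\dots$ with $c(\tau)\ne0$. Hence
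\[ \Omega=\big(-c(\tau)^2\xi^{-3}+O(\xi^{-2})\big)\,d\xi\wedge d\tau . \]
So $\Omega$ descends to a $2$-form on $\p^1\times U$ whose polar divisor is exactly $2(\infty\times U)$. Such a form has no zeros. Upstairs, $\Omega$ therefore vanishes to order exactly $1$ along the fixed sections other than $\infty$, and nowhere else.

Suppose $p(\tau)$ is not fixed by $\iota$. Then $(a,b)$ is a local isomorphism from the total space to $(\BC/\BZ)^2$ near $p(\tau)$, so (i) holds there. If (ii) fails, then $\nu(p(\tau))$ is a $2$-torsion point for all $\tau$. Hence $(a,b)$ contracts the section $p(\tau)$, which is impossible.

Suppose $p(\tau)$ is fixed, and choose a coordinate $\eta$ with $\iota^*\eta=-\eta$. Then
\[ (a,b)=\text{constant}+\eta\,v(\tau)+O(\eta^3) \]
for some $v(\tau)\in\BC^2$, and therefore
\[ \Omega=\big(\det(v,v')\,\eta+O(\eta^3)\big)\,d\eta\wedge d\tau. \]
Since the zero is simple, $v(\tau)\ne0$. Thus (i) holds at $p(\tau)$, again a contradiction.
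\end{proof}

A symmetric curve defines a map
\begin{equation}\label{A1}
\BA^1=(\Gamma\setminus\infty)/\iota\longrightarrow\Hilb^2(E^\dagger).
\end{equation}
By (i) and (ii), its universal curve is the smooth curve $\Gamma\setminus\infty$. The diagonal divisor is the branch divisor of the universal family over $\Hilb^2$. Hence \eqref{A1} meets it transversely, precisely at the $2g(\Gamma)+1$ branch points.

\section{Degeneration}\label{sec:deg}
\subsection{Overview}
Let $\CS\to\BD$ be as in Section~\ref{sec:tori}. We work in the analytic category. Call a line $L\subset\p^d$ \emph{admissible} if it is general in the sense of Section~\ref{sec:BL}, and if the conclusion of Proposition~\ref{local} holds for the fibers over $r_1,\dots,r_{2d-2}$. Since $\pi$ is not isotrivial, a very general line is admissible.

\begin{prop}\label{key}
Consider a family of genus $0$ stable maps to $\Hilb^d(S_t)$ in class $H+kA$ over a disc with coordinate $s$, where $t=s^e$. Suppose that the members $R_s$ with $s\ne0$ have domain $\p^1$, and that the special member projects onto an admissible line $L$. Then $R_s$ is regular for all small $s\ne0$.
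\end{prop}

The proof occupies the rest of this section. We freely make further base changes in $s$, and write $\CS$ also for the pulled back family.

The special member is described by Section~\ref{sec:BL}(a). Away from the trees, the universal curve of $R_s$ is a small deformation of the connected cover $B\to L$. So it is integral, and it maps birationally onto a curve $C_s\in|H|$. Let $N_s$ be its normalization, with maps $f:N_s\to S_t$ and $\phi:N_s\to\p^1$.

The map $f$ is an immersion away from the fibers over the $o_i$ and $r_j$. Moreover, $R_s$ can meet $\D$ only near the trees at the $r_j$. We analyse the two kinds of fibers in turn and then prove (R3).

\subsection{Smooth fibers}
Fix $r=r_j$, and let $E$ be the fiber over $r$. Let $u$ be a coordinate on the base of $\pi$ which vanishes at $r$. Near the tree at $r$, the subscheme $R_s$ splits into $d-2$ reduced points and a subscheme of length $2$ close to $E$. In this section we consider only the latter.

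The function $u$ on $S_0$ is a function on $\CS$ modulo $t$. Locally along $E$ it extends to functions $u_\alpha$ on $\CS$, and
\[ u_\alpha-u_\beta=t\,g_{\alpha\beta}. \]
The class of $g_{\alpha\beta}|_E$ in $H^1(E,\CO_E)$ is the obstruction to deforming $E$ to first order in $t$. By our assumption on $\CS$, it is non-zero.

After a base change, all points of $R_s^{-1}(\D)$ are given by sections over the disc.

\begin{lemma}\label{center}
There is a polynomial $c(s)$ with $c(0)=0$ such that the following holds. At every point of $R_s^{-1}(\D)$ near the tree, the support of the length $2$ subscheme satisfies $u\equiv c(s)$ modulo $t$.
\end{lemma}

\begin{proof}
Let $u_1,u_2$ denote the values of $u$ on the length $2$ subscheme. Then
\[ \Sigma=u_1+u_2,\qquad \delta=(u_1-u_2)^2 \]
are functions modulo $t$ on a neighborhood of the tree in the family of domains. Contracting the tree gives a smooth family of discs. The contraction has no higher direct image of $\CO$, so $\Sigma$ and $\delta$ descend modulo $t$.

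Since $B\to L$ is simply ramified at $r$, the function $\delta$ restricts to a local coordinate on $L$. Hence $\Sigma=\Sigma(\delta,s)$ modulo $t$. On $R_s^{-1}(\D)$ we have $\delta\equiv0$, and so $u\equiv\frac12\Sigma(0,s)$.
\end{proof}

Let $\CS'$ be the blowup of $\CS$ along the ideal $(u-c(s),t)$. Its special fiber is the union of $S_0$ and a ruled surface over $E$, with local fiber coordinates $(u_\alpha-c(s))/t$. Their transition functions are the $g_{\alpha\beta}|_E$. So the ruled surface is the surface $Q$ of Section~\ref{sec:local}, and it is glued to $S_0$ along $E_\infty=E$. Along this curve, $\CS'$ has local coordinates $\zeta,\tilde u,\xi,s$ subject to
\begin{equation}\label{chart}
\tilde u\,\xi=t,\qquad \tilde u=u_\alpha-c(s),
\end{equation}
where $\zeta$ restricts to a coordinate on $E$.

\begin{lemma}\label{smooth}
After a base change, the part of $N_s$ close to $E$ extends to a family $\CW$ of nodal curves with a map $f:\CW\to\CS'$ such that the following hold.
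\begin{enumerate}
\item[(i)] For a suitable origin of $E^\dagger$, the special fiber is a disc in $B$, glued at $r$ to the point $\infty$ of a symmetric curve $\Gamma$.
\item[(ii)] Near the node, $(\tilde u,\xi,s)$ identifies $\CW$ with the surface $\tilde u\xi=t$.
\item[(iii)] Near the tree, $R_s$ meets $\D$ transversely. The ramification points of $\phi$ in $\CW_s$ specialize bijectively to the fixed points of $\iota$ in $\Gamma\setminus\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The limit curve.}
Let $\mathcal C\subset\CS'$ be the closure of the union of the $C_s$. It is $\BQ$-Cartier, since \eqref{chart} is a quotient singularity. Its restriction to $S_0$ is $B$ plus a combination of fibers. Its restriction to $Q$ is $Z+mE$, where $m\in\BQ$, and $Z$ is an effective divisor not containing $E$. Since $E^2=0$ on both surfaces, computing $\mathcal C\cdot E$ in two ways gives
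\[ Z\cdot E=B\cdot E=1. \]
Every component of $Z$ meets $E$, because $E^\dagger$ contains no compact curve. Hence $Z$ is integral, and meets $E$ transversely in one point.

\emph{Step 2: The involution.}
The part of $N_s$ close to $E$ is a double cover of a disc; let $\iota$ be the covering involution. By semistable reduction we may choose a nodal model $\CW$ with smooth components such that $f:\CW\to\CS'$ and $\iota$ are morphisms, and such that the ramification points specialize to smooth points.

By Step 1, exactly one component $\Gamma$ of $\CW_0$ maps onto $Z$, and it does so birationally. Let $\infty\in\Gamma$ be the point over $E$. Every other component whose image meets $E^\dagger$ is contracted. Let $K$ be the union of $\Gamma$ and these contracted components. Then $K$ is connected, and the node $\infty$ separates it from $B$.

The curve $\iota K$ is also separated from $B$ by a node. Two such subcurves are nested as soon as they share a component. The double cover is connected over the boundary circle, so it has a ramification point. By Lemma~\ref{center}, this point specializes into $K$, and hence also into $\iota K$. As $K$ and $\iota K$ have the same number of components, $\iota K=K$.

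Thus $\iota$ preserves $\Gamma$ and fixes $\infty$. It acts non-trivially on $\Gamma$, since otherwise it would act trivially on the tangent space of $\CW$ at a general point of $\Gamma$. The quotient $\Gamma/\iota$ is rational, because the fibers of $\CW/\iota$ have genus $0$.

Consider the map $\BA^1\to E^\dagger$ given by $f(p)+f(\iota p)$. Its projection to $E$ extends to $\p^1$, so it is constant. Its fiber coordinate is then an even function on $\Gamma$ with at most a simple pole at $\infty$, so it is also constant. After moving the origin, $f|_\Gamma$ is a symmetric curve.

\emph{Step 3: Intersection with the diagonal.}
Near $E^\dagger$ the family $\CS'$ is smooth over the disc. In its relative Hilbert scheme of two points, $R_s$ degenerates to the curve \eqref{A1}, together with trees in fibers of the Hilbert-Chow morphism. By Lemma~\ref{center}, all points of $R_s^{-1}(\D)$ under consideration specialize into this curve.

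Fix a point of $\BA^1$. Let $i$ be the intersection multiplicity of \eqref{A1} with the diagonal there, and let $n\ge0$ be the degree of the tree attached to it. The nearby intersections of $R_s$ with $\D$ have total multiplicity $i-2n$, which must be non-negative. By Proposition~\ref{local} we have $i\le1$, so $n=0$. This proves (iii).

It follows that $\CW_s$ is branched at $2g(\Gamma)+1$ points, and so has genus $g(\Gamma)$. The compact components of $\CW_0$ other than $\Gamma$ are therefore rational and form no loops. They map to $E$ or to points, so they are contracted by $f$. Contracting them gives (i). Finally, $\tilde u$ and $\xi$ restrict to coordinates on the two branches at the node, which gives (ii).
\end{proof}

\subsection{Nodal fibers}
Fix $o=o_i$. Near the fiber over $o$ the map $\phi$ has degree $1$. So this part of $N_s$ is a disc, which degenerates to a disc in $B$ with a rational tree attached. Contract the tree. We obtain a smooth family of discs on which $f$ is defined away from the point $o$ of the special fiber.

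\begin{lemma}\label{nodal}
On these discs $f$ is an immersion for $s\ne0$. The bundle $f^*T_{\CS/\BD}$ extends across $o$ to a vector bundle whose restriction to $B$ is $T_{S_0}|_B$.
\end{lemma}

\begin{proof}
Pass to the universal cover of a neighborhood of the nodal fiber in $\CS$. The fiber becomes an infinite chain of $(-2)$-curves. A neighborhood of the tree is simply connected, so $f$ lifts. The lift maps the tree into a finite subchain $Z$.

The curve $Z$ is the exceptional set of an $A_n$ singularity. So it has strongly pseudoconvex neighborhoods with $H^1(\CO)=0$ in the special fiber. In this situation, holomorphic functions near $Z$ extend to a neighborhood of $Z$ in the total space \cite{Rie}. Let $\hat u$ be an extension of a coordinate at $o$ on the base of $\pi$.

The pullback of $\hat u$ descends to the contracted family, and restricts to a coordinate on $B$. Hence it is a coordinate on every disc, and $f$ is an immersion for $s\neq0$.

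Let $\sigma$ be a relative symplectic form on $\CS$. Away from $o$, the linear forms
\[ d\hat u\qquad\text{and}\qquad\sigma\big(\,\cdot\,,df(\partial_{\hat u})\big) \]
trivialize $f^*T_{\CS/\BD}$. They also trivialize $T_{S_0}|_B$, including at $o$. This gives the required extension.
\end{proof}

Lemma~\ref{smooth}(iii) proves (R2), and shows that the universal curve of $R_s$ is smooth. Proposition~\ref{local}(i), Lemma~\ref{smooth}(ii) and Lemma~\ref{nodal} show that $f$ is an immersion. So (R1) holds as well.

\subsection{The obstruction space}
Perform the constructions above at all $o_i$ and $r_j$. We obtain a proper flat family $\CN$ with fibers $N_s$ for $s\ne0$ and special fiber
\[ \CN_0=B\cup\Gamma_1\cup\dots\cup\Gamma_{2d-2}. \]
The bundles $f^*T_{S_t}$ extend to a vector bundle $\CV$ on $\CN$ as follows. Near the $o_i$ we use Lemma~\ref{nodal}. Near a node, $\CV$ is generated by
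\[ \partial_\zeta\qquad\text{and}\qquad\tilde u\partial_{\tilde u}=-\xi\partial_\xi . \]
Elsewhere it is the pullback of the relative tangent bundle of $\CS'$.

Let $\CV'\supset\CV$ be the bundle of sections with poles as in $(\ast)$. It is locally free, because the ramification points form disjoint sections along which $f$ is a fiberwise immersion. Let $\CQ$ be the pullback of the exceptional Cartier divisor of $\CS'$. It has the equation $\tilde u$ near the nodes, and the equation $t$ along $\Gamma_j\setminus\infty$. Finally, choose two sections of the family of domains of $R_s$ through general points of $L$. Their preimage $\mathcal G\subset\CN$ consists of $2d$ sections meeting $B$. Set
\[ \CE=\CV'(2\CQ-\mathcal G). \]
For $s\ne0$ we have $H^0(N_s,\CE)=H^0(R_s^*T_X(-2))$. By \eqref{serre} and semicontinuity, (R3) follows from the next lemma.

\begin{lemma}
We have $h^0(\CN_0,\CE)\le1$.
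\end{lemma}

\begin{proof}
A section restricts to a meromorphic section $v_0$ of $T_{S_0}|_B$. After multiplication by $t^2$, it restricts to a meromorphic section $v_j$ of $\nu^*T_{Q}$ on each $\Gamma_j$. Near the $j$-th node there are regular functions $\lambda,\mu$ on $\CN_0$ with
\begin{equation}\label{match}
v_0=\tilde u^{-2}\big(\lambda\,\partial_\zeta+\mu\,\tilde u\partial_{\tilde u}\big),\qquad
v_j=\xi^{2}\big(\lambda\,\partial_\zeta-\mu\,\xi\partial_\xi\big).
\end{equation}

Write $v_j=v^z\partial_z+v^w\partial_w$ in the invariant frame of $E^\dagger$. The vector fields on $Q$ tangent to $E_\infty$ are generated along $E_\infty$ by $\partial_z$ and $w\partial_w$. So \eqref{match} gives
\[ v^z=O(\xi^2),\qquad v^w=O(\xi). \]
The functions $v^z$ and $v^w$ have at most simple poles, all at fixed points of $\iota$. Their even parts are therefore holomorphic on $\Gamma_j$ and vanish at $\infty$. Hence $v^z$ and $v^w$ are odd, and the differential
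\[ v^z\,dw-v^w\,dz \]
is even. It is holomorphic at $\infty$ by the estimates above, and elsewhere by $(\ast)$. An even holomorphic differential descends to $\p^1$, so it is zero.

Thus $v_j$ is tangent to $\Gamma_j$. By \eqref{match}, this forces $\lambda$ to vanish at the node. Since $\nu$ is an immersion, $v_j$ is a vector field on $\Gamma_j$ with at most $2g(\Gamma_j)+1$ simple poles, at the fixed points, and with a zero of order at least $3$ at $\infty$. So it is a section of a line bundle of degree $0$. In particular, $v_j=0$ if $\mu$ vanishes at the node. This shows that the whole section is determined by $v_0$.

Since $\lambda$ vanishes at the nodes, $v_0$ has at most simple poles at the $2d-2$ points $r_j$. It is regular elsewhere and vanishes at $2d$ points. Now $T_{S_0}|_B=\CO(2)\oplus\CO(-2)$, so $v_0$ lies in the one-dimensional space $H^0(\CO\oplus\CO(-4))$.
\end{proof}

The proof of Proposition~\ref{key} is complete.

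\section{Proof of the theorems}\label{sec:proofs}
\subsection{Reductions}\label{sec:red}
Let $\mathcal M\to\BD$ be the moduli space of genus $0$ stable maps to the Hilbert schemes $\Hilb^d(S_t)$ in the classes $H+kA$ with $k\le1-d$. Only finitely many $k$ occur, and $\mathcal M$ is proper over $\BD$. For a line $L$, let $\mathcal M_L$ be the set of maps in the special fiber which project onto $L$.

\begin{lemma}\label{nbhd}
If $L$ is admissible, then $\mathcal M_L$ has a neighborhood in which every map over $t\ne0$ has a regular main component.
\end{lemma}

\begin{proof}
The maps over $t\neq0$ whose main component is not regular form a constructible set. Suppose its closure meets $\mathcal M_L$. By curve selection, there is a one-parameter family of such maps converging to a point of $\mathcal M_L$. The other components are contracted by the Hilbert-Chow morphism, so the stable limit of the main components also projects onto $L$. This contradicts Proposition~\ref{key}.
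\end{proof}

The bound on $k$ loses no information. By \eqref{class}, all curves which we want to count, taken with their base point free pencils, have $k\le1-d$. Moreover,
\[ x^{g+d-1}=y^{1-g-d}+(\text{higher powers of }y). \]
So a finite linear combination of the $x^{g+d-1}$ with $g\ge0$ is determined by its coefficients of $y^k$ with $k\le1-d$.

\subsection{Proof of Theorem \ref{thm1}}
Consider the $2$-pointed stable maps with $k\leq 1-d$ which send the markings to
\[ \Lambda_1=T_1+\dots+T_d\qquad\text{and}\qquad\Lambda_2=T_{d+1}+\dots+T_{2d}. \]
For $t=0$ they all project onto one very general line $L$, and their markings lie on $L\subset\Hilb^d(B)$. Now let $t\ne0$ be small. By properness and Lemma~\ref{nbhd}, every such map has a regular main component. Its markings map to the parts of $\Lambda_1$ and $\Lambda_2$ which are complex submanifolds. Its curve $C\in|H|$ is close to the union of $B$ and fibers over the $o_i$ and $r_j$, so it meets each $T_i$ exactly once. All of this persists under small translations of the tori.

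The space of $2$-pointed regular curves is smooth of dimension $2d$. By Sard's theorem, for tori in general position its evaluation map is transverse to $\Lambda_1\times\Lambda_2$. By compactness, the intersection is finite. Since $\Lambda_1$ and $\Lambda_2$ are disjoint from $\D$, Lemma~\ref{tails} applies at each intersection point.

The intersection points correspond bijectively to the curves of Theorem~\ref{thm1}. Indeed, $C$ determines the points $p_i$, and these determine $\phi$ up to scaling. If $\mathsf n_g$ is the number of such curves of genus $g$, then $\langle L_1,L_2\rangle_{H+kA}$ is the coefficient of $y^k$ in
\[ \sum_g\mathsf n_g\,x^{g+d-1} \]
for all $k\le1-d$. The theorem follows from \eqref{virt1}, deformation invariance, and Section~\ref{sec:red}. \qed

\subsection{Proof of Theorem \ref{thm2}}
We first consider only base point free pencils. The assertions are constructible conditions on the irreducible moduli space of tuples $(S,H,P_1,\dots,P_{2d-2})$. We may choose $\CS\to\BD$ so that its fibers with small $t\ne0$ avoid any given proper closed subset of the moduli space of polarized K3 surfaces. It therefore suffices to treat $S=S_t$, for points $P_i$ which are general in $S_t$ and close to very general points of $S_0$.

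By Section~\ref{sec:BL}(b), properness and Lemma~\ref{nbhd}, every stable map with $k\le1-d$ which meets all $I(P_i)$ has a regular main component. This component itself meets all $I(P_i)$, since the support of the subscheme is constant along the other components.

Let $V$ be the smooth space of regular curves on $\Hilb^d(S)$ in the classes $H+kA$. Let $Y$ be the $(2d-2)$-fold fiber product over $V$ of the universal curve $\widetilde C$. The evaluation map
\[ Y\longrightarrow S^{2d-2} \]
is a map between smooth varieties of dimension $4d-4$. Since the $P_i$ are general, the fiber over $(P_1,\dots,P_{2d-2})$ is finite and reduced. It also avoids any given nowhere dense closed subset of $Y$. Hence each $P_i$ is a smooth point of $C$, and the $P_i$ lie in distinct unramified fibers of $\phi$.

So the points of this fiber correspond bijectively to the pairs $(C,\mathfrak g)$, and Lemma~\ref{tails} applies to each of them. Comparing with \eqref{virt2} as above gives their number. The remaining properties of the pairs are (R1) and (R2).

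Finally, a $g^1_d$ with base points gives a base point free pencil of degree $d'<d$. If $d'\ge2$, we have just shown that only finitely many curves with such a pencil pass through $P_1,\dots,P_{2d'-2}$. If $d'=1$, the curve is rational, and $|H|$ contains only finitely many rational curves. In either case, none of these curves contains the general point $P_{2d-2}$. Hence all pencils are base point free. \qed

\end{document}
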